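# Simultaneous reachability of states by elementary completely positive maps, and nuclearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magajna characterized, in terms of ideals, the states of a C\*-algebra that can be reached from one given state by elementary unital completely positive maps. We extend his theorem to families of functionals transformed by a common map, with exact error bounds. The extension holds on every C\*-algebra for a class of target families that includes all single states. It holds for all families if and only if the algebra is nuclear. We deduce a formula for the distance from a hermitian functional to a reachable set, and characterize the maximally mixed states of every unital C\*-algebra.

## 1. Introduction

Throughout, $A$ is a unital C\*-algebra and ideals are closed and two-sided. We write cp and ucp for completely positive and unital completely positive. Let $\mathcal E(A)$ be the convex set of maps
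$$\psi(x)=\sum_{j=1}^m a_j^*xa_j,\qquad a_j\in A,\quad \sum_j a_j^*a_j=1.$$
For a family $\omega=(\omega_i)_{i\in\Lambda}$ of bounded hermitian functionals, let $\mathcal R(\omega)$ be the closure of $\{(\omega_i\circ\psi)_i:\psi\in\mathcal E(A)\}$ in the product of the weak\* topologies. This set is compact and convex. A state $\omega$ is *maximally mixed* if $\rho\in\mathcal R(\omega)$ implies $\omega\in\mathcal R(\rho)$.

### Known results

Magajna's main theorem [M2, Theorem 3.4] says that, for single states,
$$\rho\in\mathcal R(\omega)\iff \|\rho|J\|\le\|\omega|J\|\ \text{ for all ideals }J.\tag{1}$$
For a single hermitian functional he gives an explicit criterion when the primitive spectrum is Hausdorff [M2, Theorem 3.1]. His general criterion asks for the existence of an auxiliary decomposition of $\rho$ [M2, Theorem 3.7]. He characterizes the maximally mixed states of von Neumann algebras. For weakly central C\*-algebras he decides when these states form a weak\* closed set [M2, Section 4].

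Two other lines of work are relevant. On nuclear algebras, ideal-preserving complete contractions and cp maps can be approximated by elementary ones; see Magajna [M1, Corollary 2.2] and Kirchberg–Rørdam [KR, Section 4]. For families of density operators and unrestricted channels, quantum versions of the Blackwell–Le Cam randomization criterion are known; see Matsumoto [Ma], Buscemi [Bu] and Jenčová [J]. These criteria involve no ideals. I know of no earlier extension of (1) to families.

### New results

A **test** $T$ consists of

- a finite-dimensional C\*-algebra $F=F_1\oplus\dots\oplus F_m$, where each $F_j$ is a full matrix algebra;
- ideals $J_1,\dots,J_m$ with $J_1+\dots+J_m=A$;
- self-adjoint elements $g_i\in F$ $(i\in\Lambda)$, all but finitely many zero.

A ucp map $\beta:F\to A$ is *admissible* if $\beta(F_j)\subseteq J_j$ for all $j$. Put
$$V_T(\omega)=\sup_{\beta\text{ admissible}}\ \sum_i\omega_i(\beta(g_i)).$$
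Without the ideals, these are finite-dimensional quantum decision problems as in [Ma].

Call a finite family $\rho$ **amenable** if there are an injective von Neumann algebra $R$ and normal ucp maps $A^{**}\to R\to A^{**}$ whose composite preserves every $\rho_i$. An infinite family is amenable if its finite subfamilies are. Section 3 verifies that the following are amenable:

- a single hermitian functional on any $A$;
- any family of pure states on any $A$;
- any family on a nuclear $A$.

**Theorem A.** *Let $\omega,\rho$ be families of hermitian functionals on $A$, with $\rho$ amenable, and let $\varepsilon_i\ge0$. The following are equivalent.*

*(a) There is $\sigma\in\mathcal R(\omega)$ with $\|\sigma_i-\rho_i\|\le\varepsilon_i$ for all $i$.*

*(b) $V_T(\rho)\le V_T(\omega)+\sum_i\varepsilon_i\|g_i\|$ for every test $T$.*

Nothing is assumed about $\omega$, and $A$ need not be separable. For one functional the tests can be evaluated explicitly.

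**Theorem B.** *For a hermitian functional $\omega$ with Jordan decomposition $\omega_+-\omega_-$, put*
$$v_{I,J}(\omega)=2\|\omega_+|I\|+2\|\omega_-|J\|-\|\omega\|.$$
*For all hermitian functionals $\omega,\rho$ on any $A$,*
$$\operatorname{dist}(\rho,\mathcal R(\omega))=\sup_{I+J=A}\big(v_{I,J}(\rho)-v_{I,J}(\omega)\big),$$
*where $I,J$ range over ideals. In particular, for states,*
$$\operatorname{dist}(\rho,\mathcal R(\omega))=2\sup_I\big(\|\rho|I\|-\|\omega|I\|\big).$$

Thus (1) is the case of one state and distance zero. The next theorem identifies exactly the algebras on which the hypothesis on $\rho$ can be dropped.

**Theorem C.** *The algebra $A$ is nuclear if and only if, for all finite families of states $\omega,\rho$ on $A$,*
$$V_T(\rho)\le V_T(\omega)\text{ for all tests }T\quad\Longrightarrow\quad\rho\in\mathcal R(\omega).\tag{2}$$
*On the simple algebra $C_r^*(\mathbb Z_2*\mathbb Z_3)$, implication (2) already fails for pairs of states.*

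The last result applies Theorem B. Let $J_A$ be the intersection of the maximal ideals of $A$.

**Theorem D.** *A state $\omega$ on $A$ is maximally mixed if and only if*
$$\inf\{\|\omega|I\cap J\|: I\text{ an ideal},\ I+J=A\}=0\quad\text{for every ideal }J.\tag{3}$$
*The maximally mixed states form a split face of the state space. If $A$ is separable, this face is weak\* closed if and only if every primitive ideal containing $J_A$ is maximal.*

For separable algebras, this removes weak centrality from [M2, Theorem 4.6].

## 2. Preliminaries

Functionals on $A$ are extended normally to $A^{**}$. For an ideal $J$, let $p_J$ be the central projection with $J^{**}=p_JA^{**}$. Then $p_{I\cap J}=p_Ip_J$ and $p_{I+J}=p_I\vee p_J$. Also $\|\omega|J\|=\omega(p_J)$ for $\omega\geq 0$.

Besides textbook material [BO, T], we use the following results.

**(F1) Excision [AAP].** Given a pure state $\varphi$, a finite set $S\subseteq A$ and $\delta>0$, there is a positive contraction $c$ with $\varphi(c)=1$ and $\|c(a-\varphi(a))c\|<\delta$ for $a\in S$.

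**(F2) Takesaki's theorem [T, IX.4.2].** Let $\varphi$ be a faithful normal state on a von Neumann algebra. A von Neumann subalgebra is the range of a $\varphi$-preserving normal conditional expectation exactly when it is invariant under the modular group of $\varphi$. The expectation is unique.

**(F3) Mean ergodic theorem [KN].** Suppose a normal ucp map of a von Neumann algebra into itself preserves a faithful normal state. Then its fixed points form a von Neumann subalgebra, and its Cesàro means converge point-weak\* to a normal conditional expectation onto that subalgebra.

**(F4) Injectivity [C; BO, Chapters 3 and 9].** A von Neumann algebra $N\subseteq B(H)$ is injective if and only if $N'$ is, if and only if multiplication $N\odot N'\to B(H)$ is continuous for the minimal tensor norm. If $A$ is nuclear, then $A^{**}$ is injective. In a direct integral decomposition of an injective algebra on a separable Hilbert space, almost all fibres are injective.

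We first record a density lemma. A *block* is a triple $b=(F_b,J_b,(g_{b,i})_{i=0}^n)$ consisting of a matrix algebra, an ideal, and self-adjoint contractions in $F_b$ with $g_{b,0}=1$. For a set of blocks, let $\mathcal C\subseteq A_{sa}^{n+1}$ be the convex cone of finite sums of tuples
$$(\beta_b(g_{b,i}))_{i=0}^n,\qquad \beta_b:F_b\to J_b\ \text{cp}.$$
Let $\overline{\mathcal C}$ be its weak\* closure in $(A^{**})^{n+1}$.

**Lemma 1.** *(i) $\overline{\mathcal C}$ contains the tuples given by cp maps $F_b\to p_{J_b}A^{**}$. It is invariant under $(y_i)\mapsto(a^*y_ia)$ for $a\in A^{**}$.*

*(ii) Let $y\in\overline{\mathcal C}$ with $y_0=1$, let $\rho_1,\dots,\rho_n$ be hermitian functionals, and let $\eta>0$. There are finitely many blocks and a ucp map $\beta:\bigoplus F_b\to A$ with $\beta(F_b)\subseteq J_b$ and*
$$\big|\rho_i\big(\beta(\textstyle\bigoplus_b g_{b,i})\big)-\rho_i(y_i)\big|<\eta\qquad(1\le i\le n).$$

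*Proof.* (i) A map on $M_d$ is cp exactly when its Choi matrix $[\beta(e_{rs})]$ is positive. Since $M_d(J)_+$ is weak\* dense in $M_d(J^{**})_+$, the first assertion follows. It gives $a^*\mathcal Ca\subseteq\overline{\mathcal C}$, and the second assertion follows by weak\* continuity.

(ii) The point $(1,(\rho_i(y_i))_i)$ lies in the weak closure of the convex set
$$\{(x_0,(\rho_i(x_i))_i):x\in\mathcal C\}\subseteq A_{sa}\times\mathbb R^n.$$
It therefore lies in the norm closure. We obtain cp maps $\beta$ with the required ranges, with $\beta(1)$ arbitrarily close to $1$, and with the required values up to an arbitrarily small error. Replace $\beta$ by $\beta(1)^{-1/2}\beta(\cdot)\beta(1)^{-1/2}$. ∎

Consequently, **$V_T$ is unchanged if we allow ucp maps $\beta:F\to A^{**}$ with $\beta(F_j)\subseteq p_{J_j}A^{**}$.** We call these maps *weakly admissible*. They always exist: choose central projections $z_j\le p_{J_j}$ with sum $1$, and put $\beta(\bigoplus x_j)=\sum\operatorname{tr}(x_j)z_j$, with normalized traces.

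## 3. Amenable families

We check the examples in the introduction. For one hermitian functional, write $\rho_\pm=\|\rho_\pm\|\varphi_\pm$ with states $\varphi_\pm$, and let $s$ be the support of $\rho_+$. The map
$$x\mapsto\varphi_+(x)s+\varphi_-(x)(1-s)$$
preserves $\rho$ and factors through $\mathbb C^2$.

Next, suppose a family is supported on a central projection $z$ with $zA^{**}$ injective. Take $R=zA^{**}$ and the maps $x\mapsto zx$ and $r\mapsto r+\varphi(r)(1-z)$, where $\varphi$ is a normal state of $R$. This covers finite families of pure states, where $R$ is of type I, and all families on nuclear algebras.

**Lemma 2.** *Let $(\rho_1,\dots,\rho_n)$ be a nonzero amenable family. There are a projection $e\in A^{**}$, a $\sigma$-finite injective von Neumann subalgebra $N$ of $M=eA^{**}e$ containing the centre of $M$, and a conditional expectation $E:M\to N$, such that*
$$\rho_i(x)=\rho_i(exe)=\rho_i(E(exe))\qquad(x\in A^{**}).$$

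*Proof.* Let $\Phi=\Phi_2\Phi_1$ preserve the $\rho_i$, where $\Phi_1:A^{**}\to R$ and $\Phi_2:R\to A^{**}$ are as in the definition. We have $\rho_i=(\rho_i)_+\Phi-(\rho_i)_-\Phi$, and the norms of the two terms add up to $\|\rho_i\|$. By uniqueness of the Jordan decomposition, $\Phi$ preserves $(\rho_i)_\pm$.

Let $\varphi$ be the state proportional to $\sum_i((\rho_i)_++(\rho_i)_-)$, and let $e$ be its support. Since $\varphi\Phi=\varphi$, we have $e\Phi(1-e)e=0$. Thus $x\mapsto e\Phi(x)e$ is a normal ucp map on $M$ preserving $\varphi$ and every $\rho_i$. By (F3), there is an expectation $E_0$ onto its fixed point algebra $N_0$ which also preserves these functionals.

The ucp maps
$$N_0\to R,\ \ x\mapsto\Phi_1(x+\varphi(x)(1-e)),\qquad R\to N_0,\ \ r\mapsto E_0(e\Phi_2(r)e)$$
compose to the identity. Hence $N_0$ is injective.

Let $N$ be generated by $N_0$ and the centre $Z(M)$. Averaging over the abelian unitary group of $Z(M)$ gives a conditional expectation $N_0'\to N'$, so $N$ is injective by (F4). The modular group of $\varphi$ preserves $N_0$ and fixes $Z(M)$. By (F2), there is a $\varphi$-preserving expectation $E:M\to N$, and $E_0E=E_0$. Hence $E$ preserves every $\rho_i$. ∎

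The next lemma expresses the known fact that an injective algebra is semidiscrete over its centre; compare [CS, GM]. We prove the form we need.

**Lemma 3.** *Let $N$ be a $\sigma$-finite injective von Neumann algebra with centre $Z$, and let $x_0,\dots,x_n\in N_{sa}$. Then $(x_i)_i$ lies in the weak\* closed convex cone generated by the tuples $(b^*\Psi(x_i)b)_i$, where $d\geq1$, $\Psi:N\to M_d(Z)$ is cp and $Z$-linear, and $b\in N^d$ is a column.*

*Proof.* Let $f_i$ be normal hermitian functionals such that
$$\sum_i f_i(b^*\Psi(x_i)b)\ge0\quad\text{for all }\Psi,b.\tag{4}$$
By Hahn–Banach it suffices to show that $\sum_i f_i(x_i)\ge0$.

Choose a faithful normal state $\varphi$ and a constant $C$ with $-C\varphi\le f_i\le C\varphi$. Let $E_Z$ be the $\varphi$-preserving expectation onto $Z$. Let $N_1$ be the smallest von Neumann subalgebra that contains the $x_i$ and is invariant under $E_Z$ and the modular group. It is countably generated, and it is injective by (F2).

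Represent $N_1$ on its GNS space for $\varphi$, which is separable, with cyclic vector $\xi$. There are self-adjoint $t_i\in N_1'$ with $f_i(a)=\langle at_i\xi,\xi\rangle$ for $a\in N_1$. Disintegrate over $Z_1=Z\cap N_1=L^\infty(\Omega,\mu)$, where $\mu$ represents $\varphi|Z_1$. Then $\xi(s)$ is a cyclic unit vector for $N_1(s)$ almost everywhere, and
$$E_Z(a)(s)=\langle a(s)\xi(s),\xi(s)\rangle\qquad(a\in N_1).$$

Take $a_r,b_r\in N_1$ for $1\le r\le d$, and $\Psi(x)=[E_Z(a_r^*xa_{r'})]_{r,r'}$. Then (4) reads
$$\int\Big\langle\Big(\sum_i x_i(s)\otimes t_i(s)\Big)\zeta(s),\zeta(s)\Big\rangle\,d\mu(s)\ge0,\qquad \zeta(s)=\sum_r a_r(s)\xi(s)\otimes b_r(s)\xi(s).$$
Multiplying the $b_r$ by projections of $Z_1$ shows that the integrand is nonnegative almost everywhere. Letting $a_r,b_r$ range over a countable strongly dense $\mathbb Q(i)$-$*$-subalgebra, we get $\sum_i x_i(s)\otimes t_i(s)\ge0$ almost everywhere. By (F4), $\sum_i x_i(s)t_i(s)\ge0$ almost everywhere. Evaluating at $\xi(s)$ and integrating gives $\sum_i f_i(x_i)\ge0$. ∎

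## 4. Proof of Theorem A

Fix self-adjoint contractions $h_0=1,h_1,\dots,h_n\in A$ and $0<\delta<1/3$. We construct a test adapted to these elements.

A *pure matrix state* is a map $\alpha=W^*\pi_\alpha(\cdot)W:A\to M_{d_\alpha}$, where $\pi_\alpha$ is irreducible and $W$ is an isometry from $\mathbb C^{d_\alpha}$ into its Hilbert space. The use of excision below follows a technique of Kirchberg and Rørdam.

**Lemma 4.** *One can assign to each pure matrix state $\alpha$ an ideal $J_\alpha$, with $\pi_\alpha(J_\alpha)\ne0$, so that the following holds. Given $\alpha_1,\dots,\alpha_m$ and a ucp map $\beta:\bigoplus_j M_{d_{\alpha_j}}\to A$ sending the $j$-th summand into $J_{\alpha_j}$, there is $\psi\in\mathcal E(A)$ with*
$$\big\|\psi(h_i)-\beta\big(\textstyle\bigoplus_j\alpha_j(h_i)\big)\big\|\le12\delta\qquad(0\le i\le n).$$

*Proof.* Fix $\alpha$ and write $d=d_\alpha$. Choose a unit vector $\xi$ for $\pi_\alpha$, and let $\varphi$ be its pure vector state. By Kadison transitivity there are $x_r\in A$ with $\pi_\alpha(x_r)\xi=We_r$. Thus $\alpha(a)=[\varphi(x_r^*ax_s)]_{r,s}$.

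Apply (F1) to the elements $x_r^*h_ix_s$, obtaining $c_0$. Put $c=\min(2c_0,1)$ and $c'=(c_0-\frac12)_+$. Then $cc'=c'$ and $\varphi(c')=\frac12$. Also $c=c_0k(c_0)$ for a continuous function $k$ with $|k|\le2$. With a small enough tolerance in (F1), the matrices
$$D_{\alpha,i}=\big[c\big(x_r^*h_ix_s-\alpha(h_i)_{rs}\big)c\big]_{r,s}$$
therefore have norm at most $\delta$. Let $J_\alpha$ be the ideal generated by $c'$.

The ideal $M_d(J_\alpha)$ is generated by $e_{11}\otimes c'$. So each of its positive elements is a norm limit of finite sums of matrices $[b_r^*(c')^2b_s]_{r,s}$ with $b_r\in A$. Apply this to Choi matrices. Every cp map $M_d\to J_\alpha$ is then a norm limit of maps $g\mapsto\sum_l y_l^*gy_l$, where the columns $y_l\in A^d$ satisfy $cy_l=y_l$.

Now let $\beta$ be as in the statement. Choose a cp map $\beta'$ of this form on each summand, with columns $y_{jl}$, such that $\|\beta'-\beta\|\le\delta$. Write $x_{js}$ for the elements $x_s$ belonging to $\alpha_j$, and put
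$$a_{jl}=\sum_s x_{js}(y_{jl})_s,\qquad \psi'(a)=\sum_{j,l}a_{jl}^*aa_{jl}.$$
With $g_i=\bigoplus_j\alpha_j(h_i)$ we have
$$\psi'(h_i)-\beta'(g_i)=\sum_{j,l}y_{jl}^*D_{\alpha_j,i}\,y_{jl}.$$
This element lies between $-\delta\beta'(1)$ and $\delta\beta'(1)$. Hence $\|\psi'(h_i)-\beta(g_i)\|\le3\delta$.

In particular, $u=\psi'(1)$ satisfies $\|u-1\|\le3\delta<1$. Then $\psi=u^{-1/2}\psi'(\cdot)u^{-1/2}$ belongs to $\mathcal E(A)$, and
$$\|\psi'(h_i)-\psi(h_i)\|\le(1+\|u^{1/2}\|)\,\|u^{1/2}-1\|\le9\delta.\qquad∎$$

**Lemma 5.** *Let $(\rho_1,\dots,\rho_n)$ be amenable. There are pure matrix states $\alpha_1,\dots,\alpha_m$ and a ucp map $\beta$ as in Lemma 4 with*
$$\big|\rho_i\big(\beta(\textstyle\bigoplus_j\alpha_j(h_i))\big)-\rho_i(h_i)\big|<\delta\qquad(1\le i\le n).$$

*Proof.* Let $\mathcal C$ be the cone of the blocks $(M_{d_\alpha},J_\alpha,(\alpha(h_i))_i)$. By Lemma 1(ii), it suffices to find $y\in\overline{\mathcal C}$ with $y_0=1$ and $\rho_i(y_i)=\rho_i(h_i)$.

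No primitive ideal contains all the $J_\alpha$. Since $A$ is unital, finitely many of them add up to $A$. So there is $y^0\in\overline{\mathcal C}$ with $y^0_0=1$. This settles the case $\rho=0$.

Otherwise take $e,N,E$ from Lemma 2, and put $\Theta(a)=E(eae)$. We claim that
$$(\Theta(h_i))_i\in\overline{\mathcal C}.\tag{5}$$
Given (5), the tuple $y_i=\Theta(h_i)+(1-e)y_i^0(1-e)$ has the required properties, by Lemma 1(i).

Let $Z=C(\Omega)$ be the centre of $N$. Its spectrum $\Omega$ is compact and totally disconnected. By Lemma 3, claim (5) follows once we show that $(b^*\gamma(h_i)b)_i\in\overline{\mathcal C}$, where $\gamma=\Psi\Theta:A\to C(\Omega,M_d)$ and $\Psi,b$ are as in that lemma.

For each ideal $J$, the projection $q_J=p_Je$ belongs to $Z$, and $\gamma(a)=q_J\gamma(a)$ for $a\in J$. Fix $t\in\Omega$. Let $I_t$ be the closed sum of all ideals $J$ with $q_J(t)=0$. The cp map $\gamma_t=\gamma(\cdot)(t)$ vanishes on $I_t$.

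Cp maps $A/I_t\to M_d$ correspond to positive functionals on $M_d(A/I_t)$. By Krein–Milman, $\gamma_t$ is therefore a pointwise limit of finite sums
$$\sum_l w_l^*\alpha_l(\cdot)w_l,$$
where the $w_l$ are scalar matrices and the $\alpha_l$ are pure matrix states with $\pi_{\alpha_l}(I_t)=0$. Since $\pi_{\alpha_l}(J_{\alpha_l})\ne0$, we have $J_{\alpha_l}\not\subseteq I_t$. This forces $q_{J_{\alpha_l}}(t)=1$.

Let $\eta>0$. By continuity, there are such a finite sum and a clopen neighbourhood of $t$, with characteristic function $q$, such that
$$q\le q_{J_{\alpha_l}}\ \text{ for all }l,\qquad \Big\|q\gamma(h_i)-q\sum_l w_l^*\alpha_l(h_i)w_l\Big\|\le\eta\ \text{ for all }i.$$
The cp map $g\mapsto q\,b^*w_l^*gw_lb$ takes values in $p_{J_{\alpha_l}}A^{**}$. The same statements hold for every subprojection of $q$ in $Z$.

Partition $\Omega$ into finitely many clopen sets, each contained in one of these neighbourhoods, and add the corresponding tuples. By Lemma 1(i), the sum belongs to $\overline{\mathcal C}$. It is within $\eta\|b\|^2$ of $(b^*\gamma(h_i)b)_i$ in each coordinate. Since $\eta$ was arbitrary, (5) follows. ∎

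**Proof of Theorem A.** (a)⇒(b). If $\beta$ is admissible and $\psi\in\mathcal E(A)$, then $\psi\beta$ is admissible. Hence $V_T(\sigma)\le V_T(\omega)$ for $\sigma\in\mathcal R(\omega)$. Also $V_T(\rho)\le V_T(\sigma)+\sum_i\|\rho_i-\sigma_i\|\|g_i\|$.

(b)⇒(a). Suppose (a) fails. Then $\rho$ lies outside the compact convex set
$$\mathcal R(\omega)+\prod_i\{f\in A^*: f\text{ hermitian},\ \|f\|\le\varepsilon_i\}.$$
Hahn–Banach gives finitely many indices, say $1,\dots,n$, self-adjoint contractions $h_i$, and $\kappa>0$ such that
$$\sum_i\rho_i(h_i)\ge\sup_{\psi\in\mathcal E(A)}\sum_i\omega_i(\psi(h_i))+\sum_i\varepsilon_i\|h_i\|+\kappa.$$

Take $\alpha_1,\dots,\alpha_m$ from Lemma 5. The ideals $J_{\alpha_j}$ add up to $A$, because the map $\beta$ there is unital. Let $T$ be the test with these ideals and $g_i=\bigoplus_j\alpha_j(h_i)$. Then $\|g_i\|\le\|h_i\|$, and Lemmas 5 and 4 give
$$V_T(\rho)\ge\sum_i\rho_i(h_i)-n\delta,\qquad V_T(\omega)\le\sup_\psi\sum_i\omega_i(\psi(h_i))+12\delta\sum_{i=1}^n\|\omega_i\|.$$
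For small $\delta$ this contradicts (b). ∎

## 5. Proof of Theorem B

Consider a test for one functional, with $g=\bigoplus_j g^{(j)}$ and $\|g\|\le1$. Let $a_j$ and $b_j$ be the least and greatest eigenvalues of $g^{(j)}$. For nonempty $S\subseteq\{1,\dots,m\}$ put
$$z_S=\prod_{j\in S}p_{J_j}\prod_{j\notin S}(1-p_{J_j}).$$
These central projections add up to $1$. Define
$$U=\sum_S z_S\max_{j\in S}b_j,\qquad L=\sum_S z_S\min_{j\in S}a_j.$$
For admissible $\beta$, the map $z_S\beta$ vanishes on $F_j$ when $j\notin S$. Hence $L\le\beta(g)\le U$, and $V_T(\omega)\le\omega_+(U)-\omega_-(L)$.

Equality holds. Let $s$ be the support of $\omega_+$. Let $\mu_S,\nu_S$ be states of $F$ that respectively maximize and minimize the value at $g$ among states supported on $\bigoplus_{j\in S}F_j$. The map
$$\beta(x)=\sum_S z_S\big(\mu_S(x)s+\nu_S(x)(1-s)\big)$$
is weakly admissible, and $\omega(\beta(g))=\omega(Us+L(1-s))=\omega_+(U)-\omega_-(L)$.

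For $-1<t<1$, put $I(t)=\sum_{b_j>t}J_j$ and $J(t)=\sum_{a_j\le t}J_j$. Then $I(t)+J(t)=A$, and
$$U=-1+\int_{-1}^1p_{I(t)}\,dt,\qquad L=1-\int_{-1}^1p_{J(t)}\,dt.$$
Therefore, for every hermitian $\omega$,
$$V_T(\omega)=\frac12\int_{-1}^1v_{I(t),J(t)}(\omega)\,dt.\tag{6}$$

Let $\Delta$ be the supremum in Theorem B. It is nonnegative, since $v_{A,0}(\omega)=\omega(1)=-v_{0,A}(\omega)$. By (6) and scaling, $V_T(\rho)\le V_T(\omega)+\Delta\|g\|$ for all tests. A single functional is amenable, so Theorem A gives $\operatorname{dist}(\rho,\mathcal R(\omega))\le\Delta$.

Conversely, (6) shows that $v_{I,J}$ is the value of the test with $F=\mathbb C^2$, ideals $I,J$ and $g=(1,-1)$. The implication (a)⇒(b) gives the reverse inequality. For states, $v_{I,J}(\omega)=2\|\omega|I\|-1$, and we may take $J=A$. ∎

## 6. Proof of Theorem C

If $A$ is nuclear, every family is amenable, and (2) follows from Theorem A.

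Assume (2). We show that every factor representation of $A$ generates an injective von Neumann algebra. This implies nuclearity: an irreducible representation of $A\otimes_{\max}C$ restricts to a factor representation of $A$, and so factors through $A\otimes_{\min}C$ by (F4).

Let $\pi$ be a factor representation on $H$. Put $B=\pi(A)$ and $P=B''\cong zA^{**}$, where $z$ is a minimal central projection. We may assume that $P$ is infinite-dimensional. For each $k$, it then contains a unital copy of $M_k$ with a normal conditional expectation $E:P\to M_k$.

Fix $k$. Let $X$ be the real space of self-adjoint $k\times k$ matrices with constant diagonal. For a unital C\*-algebra $C$, put
$$W(C)=X\otimes C_{sa}+(M_k)_{sa}\otimes1=\{y\in M_k(C)_{sa}: y_{rr}-y_{11}\in\mathbb R1\text{ for all }r\}.$$
Let $K(C)$ be the set of positive elements of $W(C)$. Let $Q$ be the convex cone generated by the sets $(\mathrm{id}\otimes\beta)(K(F))$, where $F$ is finite-dimensional and $\beta:F\to B$ is ucp.

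### Step 1: $K(B)$ lies in the norm closure of $Q$

Suppose not. Then there are $y\in K(B)$ and a hermitian functional $f$ on $M_k(B)$ with $f\ge0$ on $Q$ and $f(y)<0$. We construct families of states that violate (2).

The cone $Q$ contains $x\otimes1$ for every positive $x\in M_k$, by taking $F=\mathbb C$. It contains $x\otimes b$ for positive $x\in X$ and $b\in B_+$, by taking $F=\mathbb C^2$. Add to $f$ a small positive multiple of $\mathrm{Tr}\otimes\varphi$, where $\varphi$ is a state of $B$. We may then assume that $f(x\otimes1)=\mathrm{Tr}(Dx)$ with $D$ positive and invertible.

Choose a basis $x_1,\dots,x_n$ of $X$ consisting of positive matrices with $\mathrm{Tr}(Dx_i)=1$. Define states on $M_k$ and on $A$ by
$$w_i(a)=\mathrm{Tr}(D^{1/2}x_iD^{1/2}a^{\mathsf t}),\qquad \omega_i=w_i\circ E\circ\pi,\qquad\rho_i(a)=f(x_i\otimes\pi(a)).$$

We use the standard correspondence between cp maps into $M_k$ and positive functionals. For every unital $C$, the formula
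$$f_\Theta(x\otimes c)=\mathrm{Tr}\big(D^{1/2}xD^{1/2}\Theta(c)^{\mathsf t}\big)$$
gives a bijection from the ucp maps $\Theta:C\to M_k$ onto the positive functionals on $M_k(C)$ that restrict to $\mathrm{Tr}(D\,\cdot)$ on $M_k\otimes1$.

Let $T$ be a test and let $\beta$ be admissible. Let $F'$ be the sum of those $F_j$ for which $\pi(J_j)\ne0$, equivalently $z\le p_{J_j}$. The map $\pi\beta$ vanishes on the other summands and is ucp on $F'$. Thus $f\circ(\mathrm{id}\otimes\pi\beta)$ is positive on the unital space $W(F')$. By Krein's theorem, its restriction to $W(F')$ extends to a positive functional on $M_k(F')$.

This extension is $f_\Theta$ for a ucp map $\Theta:F'\to M_k\subseteq zA^{**}$. Extend $\Theta$ by zero to $F$. Then $w_i\Theta=\rho_i\beta$. The map $\beta'=\Theta+(1-z)\beta$ is weakly admissible and satisfies $\omega_i\beta'=\rho_i\beta$. Hence $V_T(\rho)\le V_T(\omega)$.

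By (2), there is a net $\psi_\lambda\in\mathcal E(A)$ with $\omega_i\psi_\lambda\to\rho_i$. The maps $E\pi\psi_\lambda$ vanish on $\ker\pi$. A cluster point therefore gives a ucp map $\Theta:B\to M_k$ with $w_i(\Theta(b))=f(x_i\otimes b)$. So $f=f_\Theta$ on $W(B)$, and $f(y)\ge0$. This is a contradiction.

### Step 2: unitaries of $B$ are approximate images of matrix contractions

Let $u_1=1,u_2,\dots,u_k\in B$ be unitaries. We show that there are a finite-dimensional $F$, a ucp map $\beta:F\to B$ and contractions $g_r\in F$ with all $\|\beta(g_r)-u_r\|$ arbitrarily small. Detecting injectivity on tuples of unitaries is in the spirit of Haagerup [H].

The matrix $y=[u_r^*u_s]$ belongs to $K(B)$. Let $0<\varepsilon<1$. By Step 1, there are ucp maps $\beta_l:F^{(l)}\to B$ and $y_l\in K(F^{(l)})$, for $1\le l\le m$, with
$$\Big\|y-\sum_l(\mathrm{id}\otimes\beta_l)(y_l)\Big\|<\varepsilon.$$
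Write $(y_l)_{rr}=(y_l)_{11}+t_{lr}1$. We first show that the numbers $t_{lr}$ are small in total.

For $S\subseteq\{1,\dots,m\}$, put $Y=\sum_{l\in S}(\mathrm{id}\otimes\beta_l)(y_l)$. Then $0\le Y\le y+\varepsilon1$. Let $U=\operatorname{diag}(u_r)$ and $Y'=UYU^*$. All entries of $UyU^*$ equal $1$. So the standard columns $e_r\in B^k$ satisfy
$$\|Y'^{1/2}(e_r-e_1)\|^2\le2\varepsilon,\qquad\|Y'^{1/2}e_r\|^2=\|Y_{rr}\|\le2.$$
The elements $Y_{rr}$ and $Y_{11}$ are positive and differ by the scalar $\sum_{l\in S}t_{lr}$. Therefore
$$\Big|\sum_{l\in S}t_{lr}\Big|=\big|\,\|Y_{rr}\|-\|Y_{11}\|\,\big|\le4\sqrt\varepsilon.$$
Choosing $S$ according to the sign of $t_{lr}$ gives $\sum_l|t_{lr}|\le8\sqrt\varepsilon$.

Put $c_l=(y_l)_{11}+(\sum_r|t_{lr}|+\varepsilon/m)1$. This element is invertible and dominates every diagonal entry of the positive matrix $y_l$. Hence
$$g_r=\bigoplus_l c_l^{-1/2}(y_l)_{1r}\,c_l^{-1/2}$$
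is a contraction in $F=\bigoplus_lF^{(l)}$. The cp map $\beta(\bigoplus a_l)=\sum_l\beta_l(c_l^{1/2}a_lc_l^{1/2})$ satisfies
$$\|\beta(g_r)-u_r\|<\varepsilon,\qquad\|\beta(1)-1\|\le2\varepsilon+8k\sqrt\varepsilon.$$
Take $\varepsilon$ small and conjugate by $\beta(1)^{-1/2}$.

### Step 3: $P$ is injective

Let $G$ be the free group on the set of unitaries of $B$, and let $q:C^*(G)\to B$ be the canonical surjection. Contractions in $F$ dilate to unitaries in $M_2(F)$. So any assignment of contractions in $F$ to finitely many generators extends to a ucp map $C^*(G)\to F$.

By Step 2, there is a net of ucp maps $C^*(G)\to B$, each factoring through a finite-dimensional algebra by ucp maps, that converges in norm to $q$ on every generator. The net induces a ucp map into $\ell^\infty(B)/c_0(B)$, the bounded nets modulo the null nets. This map sends the generators to unitaries, so it is multiplicative. Thus the net converges to $q$ on all of $C^*(G)$, and $q$ is nuclear.

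It follows that $a\otimes t\mapsto q(a)t$ is continuous on $C^*(G)\otimes_{\min}P'$ [BO, Theorem 3.8.5]. By Arveson's theorem, extend it to a ucp map $C^*(G)\otimes_{\min}B(H)\to B(H)$. Since $C^*(G)\otimes1$ lies in the multiplicative domain, the restriction to $1\otimes B(H)$ takes values in $B'=P'$. It is the identity on $P'$. Hence $P'$ is injective, and so is $P$. This proves that $A$ is nuclear.

### Failure for two states

The obstruction is related to [M1, Example 2.6]. Let $\Gamma=\langle s,u\mid s^2=u^3=1\rangle$ and $A=C_r^*(\Gamma)$, with canonical trace $\tau$. This algebra is simple [PS]. The self-adjoint contraction $b=i(u-u^*)/\sqrt3$ generates $C^*(u)$. Define states
$$\omega_\pm(x)=\tau\big((1+\tfrac12b\pm\tfrac12s)x\big).$$
Let $\chi$ be the character of $\Gamma$ with $\chi(s)=-1$ and $\chi(u)=1$. The automorphism $g\mapsto\chi(g)g$ of $A$ preserves all ideals and exchanges the two states. So $(\omega_+,\omega_-)$ and $(\omega_-,\omega_+)$ have the same value in every test.

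Suppose $\omega_\pm\psi_\lambda\to\omega_\mp$ with $\psi_\lambda\in\mathcal E(A)$. Let $\Theta:A\to L(\Gamma)$ be a point-weak\* cluster point. Subtracting the two relations gives $\tau(s\Theta(x))=-\tau(sx)$. Taking $x=s$ yields $\Theta(s)=-s$. So $s$ is in the multiplicative domain, and the same identity gives $\tau\Theta=\tau$.

Adding the two relations now gives $\tau(b\Theta(x))=\tau(bx)$. Together with $\Theta(b)^2\le\Theta(b^2)$ and $\tau\Theta=\tau$, this yields $\Theta(b)=b$ and $\Theta(b^2)=b^2$. Thus $\Theta(g)=\chi(g)g$ for all $g\in\Gamma$.

For $\psi=\sum_j a_j^*(\cdot)a_j$ we have $\tau(\psi(g)g^{-1})=\sum_j\langle ga_jg^{-1},a_j\rangle_{\ell^2(\Gamma)}$. Hence $\chi$ is weakly contained in the conjugation representation. Centralizers of nontrivial elements of $\Gamma$ are cyclic, hence amenable. So the conjugation representation is weakly contained in the direct sum of the trivial and regular representations. Being irreducible, $\chi$ is weakly contained in one of the two. This is impossible, since $\chi\ne1$ and $\Gamma$ is not amenable. ∎

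## 7. Proof of Theorem D

**Sufficiency of (3).** Let $\rho\in\mathcal R(\omega)$ and $I+J=A$. By (1),
$$\rho(p_J)\ge1-\rho(p_I)\ge1-\omega(p_I)=\omega(p_J)-\omega(p_Ip_J).$$
Condition (3) gives $\rho(p_J)\ge\omega(p_J)$ for every $J$. Hence $\omega\in\mathcal R(\rho)$.

**Necessity.** Let $\omega$ be maximally mixed, and fix $J$ and $\varepsilon>0$. By (1), $\rho(p_J)=\omega(p_J)$ for all $\rho\in\mathcal R(\omega)$. Apply Dini's theorem on the compact set $\mathcal R(\omega)$ to an increasing approximate unit of $J$. We get a positive contraction $x\in J$ with
$$\rho(x)>\omega(p_J)-\varepsilon\qquad(\rho\in\mathcal R(\omega)).$$

Let $I$ be the ideal generated by $(\frac12-x)_+$. Then $I+J=A$. The spectral projection $f=1_{[0,1/2)}(x)$ has central support $p_I$. So there are partial isometries $w_j\in A^{**}$ with $\sum_j w_j^*w_j=p_I$ and $w_jw_j^*\le f$. The normal state
$$\rho(a)=\omega\Big((1-p_I)a+\sum_jw_j^*aw_j\Big)$$
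agrees with $\omega$ on the centre of $A^{**}$, so it belongs to $\mathcal R(\omega)$ by (1). Since $x\le p_J$ and $fxf\le\frac12fp_J$, we have
$$\rho(x)\le\omega(p_J)-\tfrac12\omega(p_Ip_J).$$
Thus $\omega(p_Ip_J)<2\varepsilon$, which proves (3).

**The face.** For fixed $J$, the ideals $I$ with $I+J=A$ are closed under finite intersections. So (3) says exactly that $\omega$ vanishes on the central projection
$$\bigvee_J\ \bigwedge_{I+J=A}p_Ip_J.$$
The states that vanish on a central projection form a split face.

**Closedness.** By [M2, Theorems 4.4(i) and 4.6], maximally mixed states vanish on $J_A$. By the same results, if they form a weak\* closed set, then all primitive ideals containing $J_A$ are maximal.

Conversely, suppose that $A$ is separable and all these primitive ideals are maximal. It suffices to prove (3) for each state $\omega$ vanishing on $J_A$. By Choquet's theorem, $\omega$ is the barycentre of a probability measure $\nu$ on the pure states of $A/J_A$. Using a sequential approximate unit, we get $\omega(p_K)=\int\varphi(p_K)\,d\nu(\varphi)$ for every ideal $K$.

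Fix $J$ and a dense sequence $(x_n)$ in $J_{sa}$. Let $I_n$ be the ideal generated by $(\frac12-x_n)_+$, and put $K_n=I_1\cap\dots\cap I_n$. Then $K_n+J=A$.

Let $\varphi$ be a pure state vanishing on $J_A$. The kernel $\mathfrak m$ of its GNS representation is maximal, so either $J\subseteq\mathfrak m$ or $J+\mathfrak m=A$. In the second case some $x_n$ is within $\frac12$ of $1$ modulo $\mathfrak m$, and then $I_n\subseteq\mathfrak m$. In both cases $\varphi(p_{K_n\cap J})=0$ for large $n$. By dominated convergence, $\omega(p_{K_n\cap J})\to0$. ∎
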